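\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand\abs[1]{\left\vert#1\right\vert}
\newcommand\D{{\mathbb D}}
\newcommand\Sb{{\mathbb S}}
\newcommand\Fc{{\mathcal F}}
\newcommand\A{{\bar A}}
\newcommand\htop{h_{\mathrm{top}}}

\begin{document}

\title[Rigidity of topological entropy by counting preimages]{Rigidity of topological entropy of boundary maps by counting preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, Katok, and Ugarcovici proved that all generalized Bowen--Series boundary maps of a closed hyperbolic surface of genus $g\ge2$ have topological entropy $\log\lambda$, where $\lambda=4g-3+\sqrt{(4g-3)^2-1}$. We give a short elementary proof by showing that, under the $n$th iterate of any such map, every point has between $\frac23\lambda^n$ and $\frac32\lambda^n$ preimages. The proof uses one commutation relation and the triangle inequality.
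\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

The topological entropy of a one-dimensional map can often be found by counting. For continuous piecewise monotone maps, Misiurewicz and Szlenk~\cite{MSz} identified it with the growth rate of the number of monotone pieces of the iterates. Misiurewicz and Ziemian~\cite{MZ} did the same for maps with finitely many discontinuities, using Bowen's definition~\cite{B71} of entropy by separated sets. When there is no Markov partition, however, the count is seldom explicit.

The boundary maps of Bowen and Series~\cite{BS79} and of Adler and Flatto~\cite{AF91} are Markov, but the family of generalizations introduced by Katok and Ugarcovici~\cite{KU17} contains maps that are not. Abrams, Katok, and Ugarcovici~\cite{AKU} showed that the entropy is nevertheless the same throughout this family. They conjugate two Markov members to maps of constant slope and prove, by a long recoding of cylinder intervals \cite[Appendix~A]{AKU}, that the two conjugacies agree. Their survey~\cite{AKU-survey} removes the use of symmetry and of the Fenchel--Nielsen theorem from the argument but keeps the recoding. In~\cite{AKU-ab} they suggest that another proof might come from the matching of orbits of discontinuities, which is known to lock the entropy in certain piecewise affine families~\cite{BCMP,CM}. In a different direction, Alsed\`a, Juher, Los, and Ma\~nosas~\cite{AJLM}, following Los~\cite{Los}, attach a family of circle maps to every geometric presentation of a surface group. They prove that each map in the family has entropy equal to the volume entropy of the presentation, which they then compute by kneading theory.

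In this paper we obtain the theorem of~\cite{AKU} by a direct count of preimages. All parameters and all fundamental polygons are treated at once. No invariant measure, conjugacy, symbolic coding, or information about the growth of the group is needed, and the only fact about entropy that we use is its definition.

The setting is that of~\cite{AF91,AKU}. Let $S=\Gamma\backslash\D$ be a closed orientable hyperbolic surface of genus $g\ge2$, where $\D$ is the unit disc, and put
\[ \Sb=\partial\D,\qquad N=8g-4. \]
Indices $k$ are taken mod $N$. Let $\Fc$ be any Adler--Flatto fundamental $N$-gon for $\Gamma$, regular or not. Its vertices $V_k$ are numbered counter-clockwise, and side $k$ joins $V_k$ to $V_{k+1}$. The generator $T_k\in\Gamma$ carries side $k$ to side $\sigma(k)$, where $\sigma$ is the involution given by $\sigma(k)=4g-k$ for odd $k$ and $\sigma(k)=2-k$ for even $k$. With $\rho(k)=\sigma(k)+1$, the interior angles at $V_k$ and $V_{\rho(k)}$ add up to~$\pi$, and
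\begin{equation}\label{relations}
T_kV_k=V_{\rho(k)},\qquad T_{\sigma(k)}=T_k^{-1},\qquad T_{\rho^3(k)}T_{\rho^2(k)}T_{\rho(k)}T_k=\mathrm{Id}.
\end{equation}
Side $k$, prolonged beyond $V_k$ and beyond $V_{k+1}$, reaches $\Sb$ at points $P_k$ and $Q_{k+1}$, respectively. These points occur counter-clockwise as $P_1,Q_1,P_2,Q_2,\dots,P_N,Q_N$. All arcs of $\Sb$ are read counter-clockwise, and $[x,x)$ is empty.

A parameter is a set $\A=\{A_1,\dots,A_N\}$ with $A_k\in[P_k,Q_k]$, and its boundary map is
\[ f_\A:\Sb\to\Sb,\qquad f_\A=T_k\ \text{ on }[A_k,A_{k+1}). \]
Let $\lambda$ be the larger root of
\begin{equation}\label{quadratic}
\lambda^2=(N-2)\lambda-1.
\end{equation}
Thus $\lambda=4g-3+\sqrt{(4g-3)^2-1}$, and $\lambda>9$.

\begin{thm}[Main Theorem; {\cite[Theorem~1]{AKU}}]\label{thm main}
For every $\Gamma$ and $\Fc$ as above and every parameter~$\A$,
\[ \htop(f_\A)=\log\bigl(4g-3+\sqrt{(4g-3)^2-1}\,\bigr). \]
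\end{thm}

We deduce this from the following uniform estimate.

\begin{thm}\label{thm count}
For every parameter $\A$, every $x\in\Sb$, and every $n\ge0$,
\[ \tfrac23\lambda^n\le\#f_\A^{-n}(x)\le\tfrac32\lambda^n. \]
\end{thm}

\begin{remark*}
The new step is Lemma~\ref{lem discrepancy}. It shows that, in the recursion for the number of preimages, the parameter contributes an error of at most~$2$ at each step. Without that error, the recursion is the transpose of the one used in~\cite[Section~3]{AKU} to count admissible words in the Markov cases. The argument relies on the vertex relations having length four. It does not address the other presentations covered by~\cite{AJLM}, and it does not construct the conjugacy found in~\cite{AKU}.
\end{remark*}

The paper has three further sections. Section~\ref{sec generators} derives three properties of the two extreme boundary maps from the side pairings. Section~\ref{sec count} uses them to prove Theorem~\ref{thm count}, and Section~\ref{sec end} passes from preimages to entropy.

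\section{Properties of generators}\label{sec generators}

The following identities are known (see \cite[Theorem~3.4]{AF91} and \cite[Proposition~2.2 and Lemma~3.2]{KU17}). We include the proof for completeness.

\begin{lem}\label{lem generators}
For every $k$, with $s=\sigma(k)$,
\begin{gather}
T_kP_k=Q_{s+1},\qquad T_kQ_k=Q_{s+2},\qquad T_kP_{k+1}=P_{s-1},\qquad T_kQ_{k+1}=P_s,\label{endpoints}\\
T_{\sigma(k)+1}T_k=T_{\sigma(k-1)-1}T_{k-1}.\label{square}
\end{gather}
\end{lem}

\begin{proof}
Since $T_k$ maps side $k$ onto side $s$ and $V_k$ to $V_{s+1}$, we have $T_kP_k=Q_{s+1}$ and $T_kQ_{k+1}=P_s$. The polygons $\Fc$ and $T_k\Fc$ meet along side $s$, and their angles at $V_{s+1}$ add up to $\pi$. So the image of side $k-1$ prolongs side $s+1$ beyond $V_{s+1}$, which gives $T_kP_{k-1}=P_{s+1}$ and $T_kQ_k=Q_{s+2}$. Exchanging $k$ and $s$ in the first of these gives $T_sP_{s-1}=P_{k+1}$, that is, $T_kP_{k+1}=P_{s-1}$.

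By the formula for $\sigma$ we have $\rho^2(k)=k+4g-2$, so $\rho^4$ is the identity. Hence $\rho^3(k)=\rho^{-1}(k)=\sigma(k-1)$ and $\rho^2(k)=\sigma(\sigma(k-1)-1)$. Now \eqref{square} is the last relation in~\eqref{relations}, written as $T_{\rho(k)}T_k=T_{\rho^2(k)}^{-1}T_{\rho^3(k)}^{-1}$.
\end{proof}

Split the circle into the two sets
\[ I=\bigcup_k I_k,\quad I_k=[P_k,Q_k),\qquad\text{and}\qquad J=\bigcup_k J_k,\quad J_k=[Q_k,P_{k+1}). \]
Let $p$ and $q$ be the boundary maps with parameters $\{P_1,\dots,P_N\}$ and $\{Q_1,\dots,Q_N\}$. On $I_k$ we have $p=T_k$ and $q=T_{k-1}$, and on $J_k$ we have $p=q=T_k$. Fix any parameter $\A$ and write $f=f_\A$. Then $f=q$ on $[P_k,A_k)$ and $f=p$ on $[A_k,P_{k+1})$, so
\begin{equation}\label{choice}
f(z)\in\{p(z),q(z)\}\ \text{ for all }z\in\Sb,\qquad f=p=q\ \text{ on }J.
\end{equation}

\begin{prop}\label{prop pq}
The maps $p$ and $q$ have the following properties.
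\begin{enumerate}[\quad(a)]
\item Each of $p$ and $q$ maps $I$ bijectively onto $\Sb$.
\item Under $p|_J$, every point of $I$ has $N-4$ preimages and every point of $J$ has $N-3$.
\item $p(q(y))=q(p(y))$ for all $y\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
The generators preserve the orientation of $\Sb$, so \eqref{endpoints} gives
\begin{equation}\label{images}
\begin{gathered}
p(I_k)=[Q_{\sigma(k)+1},Q_{\sigma(k)+2}),\qquad q(I_k)=[P_{\sigma(k-1)-1},P_{\sigma(k-1)}),\\
p(J_k)=\Sb\setminus[P_{\sigma(k)-1},Q_{\sigma(k)+2}).
\end{gathered}
\end{equation}

(a) As $\sigma$ is a permutation, the arcs $p(I_k)$ partition $\Sb$, and so do the arcs $q(I_k)$.

(b) With $s=\sigma(k)$, the arc $p(J_k)$ omits exactly $I_{s-1},I_s,I_{s+1},I_{s+2}$ and $J_{s-1},J_s,J_{s+1}$. As $k$ runs through its $N$ values, each $I_m$ is omitted four times and each $J_m$ three times.

(c) Let $y\in I_k$. By~\eqref{images}, $q$ acts on $p(I_k)$ as $T_{\sigma(k)+1}$, and $p$ acts on $q(I_k)$ as $T_{\sigma(k-1)-1}$. So $q(p(y))$ and $p(q(y))$ are the two sides of~\eqref{square} evaluated at~$y$.
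\end{proof}

\section{Counting preimages}\label{sec count}

We now omit parentheses, writing for instance $fpy$ for $f(p(y))$. For a finite set $E\subset\Sb$ with indicator function $\chi_E$, define the \emph{discrepancy}
\[ D(E)=\sum_{z\in\Sb}\abs{\chi_E(pz)-\chi_E(qz)}. \]
This is the number of points that exactly one of $p$ and $q$ sends into $E$. Only points of $I$ contribute to it. All of our maps are finite-to-one, so every sum below has finitely many nonzero terms.

\begin{lem}\label{lem discrepancy}
For every finite set $E\subset\Sb$, we have $D(f^{-1}E)\le D(E)$.
\end{lem}

\begin{proof}
Put $\delta(u,v)=\abs{\chi_E(u)-\chi_E(v)}$. Then
\begin{align*}
D(f^{-1}E)&=\sum_{y\in I}\delta(fpy,fqy)\\
&\le\sum_{y\in I}\delta(fpy,qpy)+\sum_{y\in I}\delta(pqy,fqy)&&\text{by Proposition~\ref{prop pq}(c)}\\
&=\sum_{z\in\Sb}\delta(fz,qz)+\sum_{z\in\Sb}\delta(pz,fz)&&\text{by Proposition~\ref{prop pq}(a)}\\
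&=\sum_{z\in\Sb}\delta(pz,qz)=D(E)&&\text{by \eqref{choice}.}
\end{align*}
The second line is the triangle inequality through the point $qpy=pqy$. In the third line we substitute $z=py$ in the first sum and $z=qy$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm count}]
Let $E_n=f^{-n}(x)$, $a_n=\#(E_n\cap I)$, and $b_n=\#(E_n\cap J)$. By Proposition~\ref{prop pq}(a) we have $D(E_0)\le2$, so $D(E_n)\le2$ for all $n$ by Lemma~\ref{lem discrepancy}.

Exactly $a_n+b_n$ points $y\in I$ satisfy $py\in E_n$, again by Proposition~\ref{prop pq}(a). By~\eqref{choice}, the conditions $fy\in E_n$ and $py\in E_n$ are equivalent for all but at most $D(E_n)$ points $y$. Together with Proposition~\ref{prop pq}(b), this gives
\[
\begin{aligned}
a_{n+1}&=a_n+b_n+e_n,\qquad\abs{e_n}\le2,\\
b_{n+1}&=(N-4)a_n+(N-3)b_n.
\end{aligned}
\]
Set $w_n=(\lambda-1)a_n+\lambda b_n$. By~\eqref{quadratic},
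\[
w_{n+1}=\bigl((N-3)\lambda-1\bigr)a_n+\bigl((N-2)\lambda-1\bigr)b_n+(\lambda-1)e_n=\lambda w_n+(\lambda-1)e_n,
\]
and therefore
\[ \abs{w_n-\lambda^nw_0}\le2(\lambda-1)(1+\lambda+\dots+\lambda^{n-1})\le2\lambda^n. \]
Since $w_0$ is $\lambda-1$ or $\lambda$, and $(\lambda-1)\,\#E_n\le w_n\le\lambda\,\#E_n$, we obtain
\[ \frac{\lambda-3}{\lambda}\,\lambda^n\le\#E_n\le\frac{\lambda+2}{\lambda-1}\,\lambda^n. \]
The theorem follows because $\lambda>9$.
\end{proof}

\section{Proof of Theorem~\ref{thm main}}\label{sec end}

For $n\ge1$, the set $\bigcup_{j<n}f^{-j}(\A)$ cuts $\Sb$ into finitely many arcs $[z,z')$, which we call \emph{$n$-arcs}. Let $\ell_n$ be their number. By induction on $j$, each $f^j$ with $j\le n$ acts on an $n$-arc as a single element of $\Gamma$. In particular $f^n$ is injective on each $n$-arc, so Theorem~\ref{thm count} gives
\begin{equation}\label{laps}
\tfrac23\lambda^n\le\#f^{-n}(x)\le\ell_n\le\tfrac32N\sum_{j<n}\lambda^j\le N\lambda^n.
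\end{equation}
If entropy is taken to be the growth rate of the number of monotone pieces, as in~\cite{MZ}, the proof ends here. We finish by checking Bowen's definition directly. Both estimates are standard (compare~\cite{MSz,MZ} for the first and~\cite{MP} for the second).

Measure distance on $\Sb$ by arc length. A set is \emph{$(n,\varepsilon)$-separated} if for any two of its points $y\ne y'$ there is $0\le j<n$ such that $f^jy$ and $f^jy'$ are at least $\varepsilon$ apart. If $s(n,\varepsilon)$ is the largest size of such a set, then by definition
\[ \htop(f)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log s(n,\varepsilon). \]

\subsection*{Upper bound}
Let $y_1,\dots,y_m$ be $(n,\varepsilon)$-separated points of one $n$-arc, listed in order. For each $j<n$, the arcs $f^j[y_i,y_{i+1})$, $1\le i<m$, are disjoint, so their total length is at most $2\pi$. For each $i$, at least one of these $n$ images has length at least $\varepsilon$. Hence $(m-1)\varepsilon\le2\pi n$, and \eqref{laps} gives
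\[ s(n,\varepsilon)\le(1+2\pi n/\varepsilon)\,N\lambda^n. \]
Thus $\htop(f)\le\log\lambda$.

\subsection*{Lower bound}
The map $f$ is injective near every point. This needs checking only at $A_k$. There $f$ sends a short arc $(u,A_k)$ to one ending at $T_{k-1}A_k$, and a short arc $[A_k,v)$ to one starting at $T_kA_k$. For short enough arcs the images are disjoint, whether or not these two points coincide. By compactness, there is $\varepsilon_0>0$ such that distinct points with the same image under $f$ are at least $\varepsilon_0$ apart.

Now let $y\ne y'$ lie in $f^{-n}(x)$, and take the last $j<n$ with $f^jy\ne f^jy'$. These two points have the same image, so they are at least $\varepsilon_0$ apart. Hence $f^{-n}(x)$ is $(n,\varepsilon)$-separated for all $\varepsilon\le\varepsilon_0$, and Theorem~\ref{thm count} gives $s(n,\varepsilon)\ge\frac23\lambda^n$. Thus $\htop(f)\ge\log\lambda$, and Theorem~\ref{thm main} is proved.\qed

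\begin{remark*}
Section~\ref{sec count} uses nothing about $f$ except~\eqref{choice}, so Theorem~\ref{thm count} holds for every map that chooses between $p$ and $q$ at each point. Consequently Theorem~\ref{thm main} remains true if each $[P_k,Q_k)$ is divided into finitely many arcs $[z,z')$ and either $T_{k-1}$ or $T_k$ is used on each of them. One only has to replace $\A$ in this section by the set of all endpoints of these arcs, and $N$ in the estimates by the size of that set.
\end{remark*}

\end{document}
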